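# The exact second-order coding rate of the semideterministic relay channel with state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolte, Özgür and Permuter found the capacity $C$ of the semideterministic relay channel whose state is known causally to the source and the destination, but not to the relay. We determine the next term. Whenever the relay's observation depends on the source's input, the largest code of length $n$ and error probability $\varepsilon\in(0,1)$ satisfies
$$\log M^*(n,\varepsilon)=nC+r_\varepsilon\sqrt n+o(\sqrt n).$$
The coefficient $r_\varepsilon$ is determined by a Gaussian control problem built from single-letter quantities, which we evaluate for several classes of channels. The limit law need not be Gaussian, and the two classical cuts need not be tight at second order.

## 1. Introduction

Consider a relay channel with i.i.d. state $S$, source input $X$, relay input $X_r$, destination output $Y$, and relay output $Z=z(X,X_r,S)$. The source and the destination know the state causally. Kolte, Özgür and Permuter [1, Theorem 2] proved that
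$$C=\max_{p(x_r)p(x|x_r,s)}\min\{H(Z|X_r,S)+I(X;Y|X_r,Z,S),\ I(X,X_r;Y|S)\}.\tag{1}$$

**Previous results.** Formula (1) extends the stateless theorem of El Gamal and Aref [2]. Gattegno, Permuter, Shamai and Özgür [3] found the capacity when the state is known noncausally. Tan [4] bounded the reliability function of relay channels, using block-Markov codes for achievability. Fong and Tan [5] proved the strong converse for networks with a tight cut-set bound, including the semideterministic relay channel. At fixed error probability, these results give $\log M^*=nC+o(n)$.

Exact second-order terms are known for related models without a relay, such as point-to-point channels with state [6] and the multiple-access channel with degraded message sets [7]. To my knowledge, the second-order term was not known for the semideterministic relay channel, even without state.

**What is new.** We determine this term for the channels of Theorems 1–3 of [1], for every $\varepsilon\in(0,1)$. We assume only that $Z$ depends on $X$. In particular, the maximizer in (1) need not be unique.

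The usual analysis of block-Markov coding is too lossy for this purpose. With $B$ blocks it loses about $n/B+\sqrt{nB}$, which is at least of order $n^{2/3}$. We replace the blocks and bins of [1] by a tree code. The matching converse uses a cut in which the relay changes sides during the transmission.

**Borrowed ideas.** Cooperating through $Z$ without decoding at the relay is the idea of [1]. Cuts in a time-expanded network, and classifying wrong messages by which nodes can distinguish them, appear in [8]. Lemma 3 is an argument of Verdú–Han type [9]. Perturbing the input law to trade one constraint against another is used in [7], and adaptive control of the variance in [10].

## 2. Model and results

Logarithms are natural except in the examples. Vector inequalities are coordinatewise, $\mathbf 1=(1,1)$, $\|\cdot\|$ is the maximum norm, and $\Phi$ is the standard normal distribution function.

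### 2.1 The model

We work with a model that contains the relay channels of [1]. All alphabets are finite, and the states $S_t$ are i.i.d. with a strictly positive law $\pi$. At time $t$:

- the source sends $X_t$, a function of the message and $S^{t-1}$;
- the relay sends $U_t$, a function of $Z^{t-1}$;
- with $A_t=(U_t,X_t)\in\mathcal A=\mathcal U\times\mathcal X$, the outputs are $Z_t=z(A_t,S_t)$ and $Y_t\sim W(\cdot|A_t,S_t)$.

The message is uniform, and the decoder sees $(Y^n,S^n)$. Let $M^*(n,\varepsilon)$ be the largest number of messages with average error probability at most $\varepsilon$. Note that at time $t$ the source can compute $Z^{t-1}$ and $U_t$.

To obtain the causal model of (1), let the source letters be maps from states to channel inputs (Shannon strategies). To obtain the relay without delay of [1, Theorem 3], also let the relay letters be maps from $\mathcal Z$ to relay inputs. In both cases the codes correspond exactly, with the same error probability.

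Call the relay link **usable** if $z((u,x),S)$ and $z((u,x'),S)$ have different laws for some $u,x,x'$. For the channels of [1], this says exactly that $z$ depends on the source input: take two strategies that differ at one state only.

### 2.2 Single-letter quantities

Let $\mathcal P$ be the set of laws on $\mathcal A$. For $P\in\mathcal P$, let $(A,S,Y)\sim P\times\pi\times W$, and put
$$I(P)=(I_1(P),I_2(P))=\big(I(X;Y,Z|U,S),\ I(U,X;Y|S)\big),$$
$$C=\max_P\min\{I_1(P),I_2(P)\}.$$
In the causal model this is (1). Let $\mathcal P^*$ be the set of maximizers, and fix $P^*\in\mathcal P^*$.

Let $q_1^P(y,z|u,s)$ and $q_2^P(y|s)$ be the induced conditional laws. For $c=(u,x)$ with $P(c)W(y|c,s)>0$, define
$$\iota^P(c,s,y)=\left(\log\frac{W(y|c,s)}{q_1^P(y,z(c,s)|u,s)},\ \log\frac{W(y|c,s)}{q_2^P(y|s)}\right).$$
Its mean is $I(P)$.

Both $I_1$ and $I_2$ are continuous and concave. By separation, the set
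$$\Lambda=\{\lambda\ge0:\ \lambda_1+\lambda_2=1,\ \lambda\cdot I(P)\le C\text{ for all }P\}$$
is nonempty. Define
$$K=\{d\in\mathbb R^2:\lambda\cdot d\le0\ \ \forall\lambda\in\Lambda\},\qquad F=\{P:\lambda\cdot I(P)=C\ \ \forall\lambda\in\Lambda\}.$$
The set $F$ is compact and convex, and it contains $\mathcal P^*$. Choose $P^\circ\in F$ with the largest support, and call that support $\mathcal A^\circ$.

A coordinate $a\in\{1,2\}$ is **active** if $\lambda_a>0$ for some $\lambda\in\Lambda$. Put $\iota_a(c,s,y)=\iota_a^{P^\circ}(c,s,y)$ if $a$ is active and $c\in\mathcal A^\circ$, and put $\iota_a=0$ otherwise. Let
$$f(c,s)=\mathbb E[\iota\mid A=c,S=s],\qquad \bar f(c)=\mathbb E f(c,S),$$
$$\Sigma(P)=\sum_cP(c)\operatorname{Cov}f(c,S),\qquad \Theta(P)=\sum_{c,s}P(c)\pi(s)\operatorname{Cov}(\iota\mid c,s).$$
Both matrices are linear in $P$. The matrix $\Sigma$ measures fluctuations due to the state, which the source observes. The matrix $\Theta$ measures those due to channel noise, which it does not.

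### 2.3 The control problem

For $v_1,\dots,v_m\in\mathbb R^2$, define
$$\operatorname{cut}(v_j)=\min_{0\le t\le m}\Big(\sum_{j\le t}v_{j,1}+\sum_{j>t}v_{j,2}\Big).$$
The choices $t=m$ and $t=0$ correspond to the two classical cuts.

Let $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$ be independent standard Gaussian vectors in $\mathbb R^2$. A **$k$-stage plan** chooses $(P_j,d_j)\in\mathcal P\times K$ as a Borel function of $\xi_1,\dots,\xi_{j-1}$. Put
$$V_j=d_j+k^{-1/2}\big(\Sigma(P_j)^{1/2}\xi_j+\Theta(P_j)^{1/2}\eta_j\big).$$
The plan **wins at level $r$** if
$$\operatorname{cut}(I(P_j))\ge kC\qquad\text{and}\qquad\operatorname{cut}(V_j)\ge r.$$
We call the first condition **feasibility**.

Let $\Psi_k(r)$ be the supremum of the winning probability over plans. Allowing independent randomization does not change it, since the randomness can be fixed. Finally, put
$$\Psi(r)=\limsup_{k\to\infty}\Psi_k(r),\qquad r_\varepsilon=\sup\{r:\Psi(r)>1-\varepsilon\}.\tag{2}$$

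### 2.4 Results

**Theorem 1.** Let $0<\varepsilon<1$. For every channel, $r_\varepsilon$ is finite and $\log M^*(n,\varepsilon)=nC+O(\sqrt n)$. If the relay link is usable, then
$$\log M^*(n,\varepsilon)=nC+r_\varepsilon\sqrt n+o(\sqrt n).$$

Call the channel **regular** if $\Theta(P)$ and each $\lambda^{\mathsf T}\Sigma(P)\lambda$, $\lambda\in\Lambda$, are constant on $\mathcal P^*$. For such channels we evaluate $\Sigma$ and $\Theta$ at $P^*$. Regularity holds whenever the optimal joint law in (1) is unique, because by Lemma 1(b) these quantities depend only on that law.

When $\Lambda=\{\lambda\}$, define
$$h_\Theta(x)=\sup\{\Pr(N\ge v):\ v\in\mathbb R^2,\ \lambda\cdot v\ge x\},\qquad N\sim\mathcal N(0,\Theta).$$

**Theorem 2.** In each case below, $\Psi$ may be replaced by $\Psi^*$ in the formula (2) for $r_\varepsilon$.

(a) If $\Lambda=\{\lambda\}$ and the channel is regular, take
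$$\Psi^*(r)=\mathbb E\,h_\Theta(r-\Gamma),\qquad\Gamma\sim\mathcal N(0,\lambda^{\mathsf T}\Sigma\lambda).$$
In particular, if only coordinate $a$ is active, then $r_\varepsilon=\sqrt{\operatorname{Var}_{P^*}\iota_a}\;\Phi^{-1}(\varepsilon)$.

(b) If $\Lambda=\{\lambda\}$ and there is no state, take $\Psi^*(r)=\sup_{P\in\mathcal P^*}h_{\Theta(P)}(r)$.

(c) If $\max I_1=\max I_2=C$ and the channel is regular, take
$$\Psi^*(r)=\Pr\Big(\min_{0\le\theta\le1}\big[B_1(\theta)+B_2(1)-B_2(\theta)\big]\ge r\Big),$$
where $(B_1,B_2)$ is a Brownian motion with covariance $\Sigma+\Theta$.

### 2.5 Examples (in bits)

**The classical cuts are not tight.** Let $Z=X$ be binary. Let $Y$ be the quaternary relay input, erased with probability $1/2$. Then $\max I_1=\max I_2=C=1$, the density $\iota_1$ is constant, and $\operatorname{Var}\iota_2=1$. Theorem 2(c) and the reflection principle give
$$\log_2M^*=n+\sqrt n\,\Phi^{-1}(\varepsilon/2)+o(\sqrt n).$$
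The two classical cuts give the strictly larger coefficient $\min\{0,\Phi^{-1}(\varepsilon)\}$.

**The example of [1].** Here $Z$ is stuck at $0$ or at $1$ with total probability $p\in(0,1/2)$, and otherwise equals the binary input $X$. The binary relay input reaches the destination noiselessly. Then $\Lambda=\{(1,0)\}$, and $\iota_1$ is the indicator that $Z$ is not stuck. Hence
$$\log_2M^*=n(1-p)+\sqrt{np(1-p)}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

Now suppose that the relay's input is also erased, independently, with probability $p$. The capacity is unchanged, but Theorem 2(c) applies, with independent $B_1,B_2$ of variance $p(1-p)$. Pitman's theorem [11] says that $2\max_{[0,1]}B-B(1)$ has the $\chi_3$ law for standard Brownian motion. Apply it to the normalized difference $B_2-B_1$. It follows that $r_\varepsilon$ is the $\varepsilon$-quantile of
$$\sqrt{p(1-p)/2}\,(G-\chi_3),$$
where $G$ is an independent standard normal variable.

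## 3. Preliminaries

The following properties are immediate from the definition of cut. It is monotone, positively homogeneous and superadditive. Adding $b_j\mathbf 1$ to each $v_j$ adds $\sum b_j$. Inserting zeros, or splitting a term into equal parts, does not change it. Moreover,
$$|\operatorname{cut}(v_j)-\operatorname{cut}(v'_j)|\le3\max_t\Big\|\sum_{j\le t}(v_j-v_j')\Big\|,\tag{3}$$
$$\operatorname{cut}(v_j)\le\lambda\cdot\sum_jv_j\qquad(\lambda\in\Lambda).\tag{4}$$
By (4), every term of a feasible sequence lies in $F$. By concavity, the average of a feasible sequence lies in $\mathcal P^*$.

**Lemma 1.**

(a) There is a constant $\kappa$ such that $\|\iota^P(c,s,y)\|\le\kappa+\log(1/P(c))$. Hence every moment of $\iota^P$ under $P$ is bounded uniformly in $P$.

(b) We have $\lambda\cdot\bar f(c)=C$ for all $c\in\mathcal A^\circ$ and $\lambda\in\Lambda$. If $P\in F$ and $a$ is active, then $\iota_a^P=\iota_a$ wherever $P(c)>0$.

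(c) For every compact $K'\subset K$ and $\delta>0$, there is $\tau>0$ such that each $d\in K'$ admits $Q\in\mathcal P$ with
$$\tau(I(Q)-C\mathbf 1)\ge d-\delta\mathbf 1.$$

*Proof.* (a) Both denominators in $\iota^P$ lie between $P(c)W(y|c,s)$ and $1$.

(b) For $P$ supported in $\mathcal A^\circ$,
$$\lambda\cdot I(P)=\sum_cP(c)\,\lambda\cdot\bar f(c)-\lambda_1\Delta_1(P)-\lambda_2\Delta_2(P).$$
Here $\Delta_a(P)$ is the relative entropy of $q_a^P$ with respect to $q_a^{P^\circ}$, averaged over the conditioning variables under $P\times\pi$.

Near $P^\circ$ we have $\Delta_a(P)=O(\|P-P^\circ\|^2)$. Since $P^\circ$ maximizes $\lambda\cdot I$ and is interior to the simplex on $\mathcal A^\circ$, the linear term is constant on that simplex, with value $C$. For $P\in F$, the identity then forces $\Delta_a(P)=0$ for each active $a$.

(c) Let $K_0=\{d:d\le I(Q)-C\mathbf 1\text{ for some }Q\}$. This set is convex and contains $0$, so the sets $\tau K_0$ increase with $\tau$. Its polar cone is generated by $\Lambda$. By the bipolar theorem, $K$ is the closure of $\bigcup_\tau\tau K_0$. Since $K_0$ is closed under decreasing coordinates, the increasing open sets $\operatorname{int}(\tau K_0)+\delta\mathbf 1$ cover $K$. By compactness, one of them covers $K'$. ∎

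**Lemma 2.** The function $\Psi$ is nonincreasing, with $\Psi(-\infty)=1$ and $\Psi(+\infty)=0$. If $0<\Psi(r)<1$, then $\Psi(r-\delta)>\Psi(r)$ for every $\delta>0$.

*Proof.* Monotonicity is clear. For the limit at $-\infty$, take $P_j=P^*$ and $d_j=0$, and use (3) and Kolmogorov's inequality. For the limit at $+\infty$, use (4), $\lambda\cdot d_j\le0$, and Chebyshev's inequality.

For strictness we use Talagrand's inequality [12] in its triangular form. Suppose $\nu$ has a positive density with respect to a standard Gaussian measure $\nu_0$. Then the increasing triangular (Knothe–Rosenblatt) map $T$ carrying $\nu_0$ to $\nu$ satisfies
$$\mathbb E_{\nu_0}\|T-\mathrm{id}\|_2^2\le2D(\nu\|\nu_0).$$
This is the one-dimensional inequality of [12] combined with the chain rule for relative entropy.

Order the coordinates as $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$. Suppose a plan wins at level $r$ on an event $E$ of probability $p>0$. For $0<\theta<1$, put $\nu=(1-\theta)\nu_0+\theta\nu_0(\cdot|E)$. Then
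$$\nu(E)=p+\theta(1-p),\qquad D(\nu\|\nu_0)\le\chi^2(\nu\|\nu_0)=\theta^2(1-p)/p.$$

Feed the plan the $\xi$-coordinates of $T(\xi,\eta)$ in place of $\xi$. Because $T$ is triangular, this is again a plan. By (3) and Cauchy–Schwarz, its cut differs from that of the original plan at $T(\xi,\eta)$ by at most a constant times $\|T-\mathrm{id}\|_2$. It therefore wins at level $r-\delta$ with probability at least
$$p+\theta(1-p)-\frac{c_0\theta^2(1-p)}{p\delta^2},$$
where $c_0\ge1$ depends only on the channel.

For $\delta\le1$, take $\theta=p\delta^2/(2c_0)$. The bound becomes $p+\delta^2p(1-p)/(4c_0)$. The gain does not depend on $k$, which proves the claim. ∎

## 4. Two finite-blocklength bounds

Split $\{1,\dots,n\}$ into $k$ blocks, ending at $t_j=\lfloor jn/k\rfloor$ and of lengths $n_j$. For a given code, let $\hat P_j$ be the empirical law of $A_t$ in block $j$, and put
$$J_j=\sum_{t\in\text{block }j}\iota^{\hat P_j}(A_t,S_t,Y_t).$$

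**Lemma 3 (moving cut).** For every code with $M$ messages and every $\gamma$,
$$\Pr\big(\text{correct decoding},\ \operatorname{cut}(J_j)<\log M-\gamma\big)\le(k+1)(n+1)^{k|\mathcal A|}e^{-\gamma}.$$

*Proof.* Condition on $S^n=s^n$. Each message $m$ then determines all the inputs and the sequence $z^n(m)$. Fix values $P_1,\dots,P_k$ for the empirical laws, and a cut time $t\in\{t_0,\dots,t_k\}$. Let $P(i)$ be the law assigned to the block containing $i$, and set
$$Q(y^n,z^t)=\prod_{i\le t}q_1^{P(i)}\big(y_i,z_i\mid u_i(z^{i-1}),s_i\big)\prod_{i>t}q_2^{P(i)}(y_i|s_i).$$
Undefined conditional laws are chosen arbitrarily. Summing backward in time shows that $Q$ is a probability law.

Suppose $m$ has these empirical laws and the cut at $t$ is below $\log M-\gamma$. Then
$$\Pr(y^n|m,s^n)\le Me^{-\gamma}Q(y^n,z^t(m)).$$
The decoding sets $\mathcal D_m$ are disjoint. So this case contributes at most
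$$e^{-\gamma}\sum_m\sum_{y^n\in\mathcal D_m}Q(y^n,z^t(m))\le e^{-\gamma}.$$
Now sum over the empirical laws and cut times. ∎

A **protocol** consists of the following.

- A fixed division of the times into *data times* and *signalling times*.
- For each data time $t$ and each string $z^{t-1}$, a law $P[z^{t-1}]\in\mathcal P$. The relay's input is drawn from its $u$-marginal, and the source's input from its conditional law given $u$.
- For each signalling time, a fixed relay input and a rule for the source's input. This rule may use past inputs, past states and private randomness.

Run the protocol. Let $\ell_t=\iota^{P[Z^{t-1}]}(A_t,S_t,Y_t)$ at data times, and $\ell_t=0$ otherwise.

**Lemma 4 (tree code).** For every protocol, $M$ and $\gamma$, there is a code with $M$ messages and error probability at most
$$\Pr(\operatorname{cut}(\ell_t)<\gamma)+(M-1)\,n|\mathcal Z|\,e^{-\gamma}.$$

*Proof.* For each data time $t$, label every string $z^{t-1}$ independently with a symbol drawn from the $u$-marginal of $P[z^{t-1}]$. The relay sends the label of the string it has received. Give each message an independent random seed, which supplies all of the source's random choices. No label is read twice along a trajectory, so the true trajectory has the law of the protocol.

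Knowing $S^n$, the decoder computes the trajectory of each message and its densities against $Y^n$. It accepts a message if its likelihood is positive and its cut is at least $\gamma$. It outputs the accepted message if there is exactly one.

Condition on $S^n$, $Y^n$, the true seed, and the labels on the true path. Mark a wrong message's trajectory with primes. Let $T$ be the first time at which $Z'_t\ne Z_t$, with $T=n$ if there is none. We claim that
$$\mathbb E\Big[1\{T=t\}\exp\Big(\sum_{i\le t}\ell'_{i,1}+\sum_{i>t}\ell'_{i,2}\Big)\Big]\le|\mathcal Z|,\tag{5}$$
where a factor with zero likelihood is read as $0$.

Integrate backward in time. Signalling times contribute at most $1$. At a data time $i$, write $P=P[Z'^{\,i-1}]$. There are three cases.

- If $i>t$, the string $Z'^{\,i-1}$ is off the true path, so its label is fresh and $A_i'\sim P$. By the definition of $q_2^P$, the mean of $e^{\ell'_{i,2}}$ is at most $1$.
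- If $i=t$, then $U_i'=U_i$. By the definition of $q_1^P$, the mean of $1\{Z_i'=z\}e^{\ell'_{i,1}}$ is at most $1$ for each $z$. The total is at most $|\mathcal Z|$.
- If $i<t$, the same computation applies with the single value $z=Z_i$.

This proves (5). By Markov's inequality and a sum over $t$, each wrong message is accepted with probability at most $n|\mathcal Z|e^{-\gamma}$. Some choice of labels and seeds does at least as well as the average. ∎

## 5. The converse

**Proposition 5.** If a sequence of codes has $\log M_n\ge nC+r\sqrt n$, then
$$\limsup_n\Pr(\text{correct decoding})\le\Psi(r')\qquad\text{for every }r'<r.$$

*Proof.* Pass to a subsequence on which the success probability converges to its upper limit $p$. Fix $\delta\in(0,1)$. Let $\mathcal H_t$ be the $\sigma$-field generated by the message and $S^t$, so that $A_t$ is $\mathcal H_{t-1}$-measurable.

In Steps 1 and 2, $k\ge2$ is fixed. The phrase "on success" means on the event of correct decoding, outside an event whose probability tends to zero.

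**Step 1: expansion.** With sums over block $j$, define
$$G_j=n^{-1/2}\sum\big(f(A_t,S_t)-\bar f(A_t)\big),\qquad N_j=n^{-1/2}\sum\big(\iota(A_t,S_t,Y_t)-f(A_t,S_t)\big),$$
$$\zeta_j(c,s,y)=n^{-1/2}\sum1\{A_t=c\}\big(1\{S_t=s,Y_t=y\}-\pi(s)W(y|c,s)\big).$$
Then
$$J_j=n_jC\mathbf 1+\sqrt n\,(D_j+G_j+N_j+e_j),$$
where
$$D_j=\frac{n_j}{\sqrt n}\big(I(\hat P_j)-C\mathbf 1\big)\in K,\qquad e_j=\sum_{c,s,y}\zeta_j(c,s,y)\,(\iota^{\hat P_j}-\iota)(c,s,y).$$
The last sum is over triples with $\hat P_j(c)W(y|c,s)>0$. Lemma 3 with $\gamma=n^{1/4}$ gives, on success,
$$\operatorname{cut}(D_j+G_j+N_j+e_j)\ge r-n^{-1/4}.\tag{6}$$

Because $A_t$ is determined by the past, the pairs $(S_t,Y_t)$ at successive visits to a letter $c$ form an initial segment of an i.i.d. sequence. The Hájek–Rényi inequality, for partial sums $R_h$ of independent centered variables of variance at most $1$, gives
$$\Pr\Big(\max_{h\le n}\frac{|R_h|}{(hn)^{1/4}}\ge x\Big)\le x^{-2}\sum_{h\le n}(hn)^{-1/2}\le2x^{-2}.$$
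Hence $|\zeta_j(c,s,y)|\le O_P(1)\hat P_j(c)^{1/4}$, and so
$$|e_{j,a}|\le O_P(1)\,\rho_a(\hat P_j),\qquad\text{where }\rho_a(P)=\sum_{c,s,y}P(c)^{1/4}|\iota_a^P-\iota_a|(c,s,y).$$
By Lemma 1(a), $\rho_a$ is continuous on $\mathcal P$. By Lemma 1(b), it vanishes on $F$ when $a$ is active.

Thus $G_j$, $N_j$ and $e_j$ are all $O_P(1)$. Dividing (6) by $\sqrt n/k$ gives, on success,
$$\operatorname{cut}(I(\hat P_j))\ge kC-o_P(1).\tag{7}$$
By (4) and compactness, each $\hat P_j$ is then within $o_P(1)$ of $F$. So, on success, $e_{j,a}=o_P(1)$ for every active $a$.

**Step 2: bounded drifts.** Put $T_j=\sum_{l\le j}(G_l+N_l)$. By Doob's inequality there is $L$, independent of $n$ and $k$, with $\Pr(\max_j\|T_j\|>L)\le\delta$.

We construct $\mathcal H_{t_j}$-measurable vectors $d_j\in K$, bounded uniformly in $n$, such that on success
$$\max_j\|T_j\|\le L\quad\Longrightarrow\quad\operatorname{cut}(d_j+G_j+N_j)\ge r-\delta.\tag{8}$$
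Put $L'=|r|+L+1$.

*Suppose $\Lambda$ has at least two elements.* Then both coordinates are active. On the event in question, (4) and (6) give $\sum_j\lambda\cdot D_j\ge-L'$ for all $\lambda\in\Lambda$. Every summand is nonpositive, so each lies in $[-L',0]$. Two distinct elements of $\Lambda$ are linearly independent, so $\|D_j\|\le L''$ for a constant $L''$. Take $d_j=D_j1\{\|D_j\|\le L''\}$.

*Suppose $\Lambda=\{\lambda\}$.* Put $\tilde d_a=\min\{\sum_jD_{j,a},L'\}$ for active $a$, and $\tilde d_a=L'$ for inactive $a$. Then $\tilde d\in K$. On the event in question, the two end cuts in (6) give $\tilde d+T_k\ge(r-\delta)\mathbf 1$, and hence $\|\tilde d\|\le L'$. Reset $\tilde d$ to $0$ whenever $\|\tilde d\|>L'$.

Let $\omega=(\lambda_2,-\lambda_1)$, so that $\pm\omega\in K$ and $\omega_1-\omega_2=1$. Take
$$d_1=2L\omega,\qquad d_k=\tilde d-2L\omega,\qquad d_j=0\ \text{ otherwise}.$$
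Both end cuts are at least $r-\delta$. For $0<j<k$, the cut at $j$ exceeds the cut at $0$ by $2L+T_{j,1}-T_{j,2}\ge0$. This proves (8).

**Step 3: a weak limit.** Let $\mu^n(\theta)$ and $G^n(\theta)$, for $\theta\in[0,1]$, be the linear interpolations of
$$n^{-1}\sum_{t\le n\theta}\delta_{A_t}\qquad\text{and}\qquad n^{-1/2}\sum_{t\le n\theta}\big(f(A_t,S_t)-\bar f(A_t)\big),$$
where $\delta_c$ is the point mass at $c$. The first process is Lipschitz. The second satisfies $\mathbb E\|G^n(\theta)-G^n(\theta')\|^4=O(|\theta-\theta'|^2)$ uniformly in $n$. Both are therefore tight.

Along a further subsequence they converge in law, jointly with the countably many variables $d_j,N_j$ for all $k$. Denote the limits by $\mu$, $G$, $d_{k,j}$ and $N_{k,j}$. For given $k$, write
$$\bar P_j=k\big(\mu(\tfrac jk)-\mu(\tfrac{j-1}k)\big),\qquad G_{k,j}=G(\tfrac jk)-G(\tfrac{j-1}k).$$
By (7), (8) and the portmanteau theorem for closed sets, for every $k\ge2$,
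$$\Pr\Big(\operatorname{cut}(I(\bar P_j))\ge kC,\ \ \operatorname{cut}(d_{k,j}+G_{k,j}+N_{k,j})\ge r-\delta\Big)\ge p-\delta.\tag{9}$$

We need two facts about the limit.

(i) Let $\mathcal G_\theta$ be generated by $\mu$ and $G$ up to time $\theta$, and by all $d_{k,j}$ with $j/k\le\theta$. At the times $t/n$, both $G^n$ and $G^n(G^n)^{\mathsf T}-\Sigma(\mu^n)$ are $(\mathcal H_t)$-martingales. The fourth-moment bound lets the martingale identities pass to the limit against bounded continuous test functions.

Thus $G$ is a continuous $(\mathcal G_\theta)$-martingale with quadratic variation $\int_0^\theta\Sigma(\dot\mu)$, where $\dot\mu\in\mathcal P$ is a predictable version of the derivative of $\mu$. By the martingale representation theorem [13, Theorem 3.4.2], on an extension of the filtered space,
$$G(\theta)=\int_0^\theta\Sigma(\dot\mu)^{1/2}\,dB$$
for a standard planar Brownian motion $B$. Continue $B$ independently past time $1$.

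(ii) Given $\mathcal H_n$, the $Y_t$ are independent. The conditional covariance of $N_j$ is $\Theta(\hat P_j)/k+o_P(1)$, because its difference from $(n_j/n)\Theta(\hat P_j)$ is a martingale sum of variance $O(1/n)$. Apply the Lindeberg theorem to the conditional characteristic functions. It follows that, given $\mu$, $G$ and all the drifts, $N_{k,1},\dots,N_{k,k}$ are independent with laws $\mathcal N(0,\Theta(\bar P_j)/k)$.

**Step 4: delaying by one stage gives a plan.** Put
$$\xi_j=\sqrt k\,\big(B(\tfrac jk)-B(\tfrac{j-1}k)\big),\qquad1\le j\le k+1.$$
Take fresh standard Gaussian vectors $\eta_1,\dots,\eta_{k+1}$. By (ii), we may set $N_{k,j}=k^{-1/2}\Theta(\bar P_j)^{1/2}\eta_{j+1}$ without changing the probability in (9).

Put $(\bar P_0,d_{k,0})=(P^*,0)$, and play $(\bar P_j,d_{k,j})$ at stage $j+1$. Each $\xi_{j+1}$ is independent of the earlier $\xi$'s together with all choices up to stage $j+1$. Sampling each choice from its conditional law given the past therefore realizes this joint law as a randomized $(k+1)$-stage plan. Since $I(P^*)\ge C\mathbf 1$, the plan is feasible on the event in (9).

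Let
$$\hat G(\theta)=\int_0^\theta\Sigma(\bar P_{\lceil k\theta'\rceil-1})^{1/2}\,dB(\theta').$$
As $k\to\infty$, we have $\bar P_{\lceil k\theta\rceil-1}\to\dot\mu(\theta)$ for almost every $\theta$. Bounded convergence, the Itô isometry and Doob's inequality give $\sup_{\theta\le1}\|\hat G-G\|\to0$ in probability.

If the plan's noise were normalized by $k^{-1/2}$, we would have, for $0\le j\le k$,
$$\sum_{l\le j+1}V_l=\sum_{l=1}^j(d_{k,l}+N_{k,l})+\hat G(\tfrac jk)+k^{-1/2}\big(\Sigma(\bar P_j)^{1/2}\xi_{j+1}+\Theta(P^*)^{1/2}\eta_1\big).$$
The last term tends to zero in probability, uniformly in $j$. The correct normalization $(k+1)^{-1/2}$ changes the partial sums by $O_P(1/k)$.

By (3) and (9), $\Psi_{k+1}(r-2\delta)\ge p-2\delta$ for all large $k$. Letting $\delta\to0$ proves the proposition. ∎

## 6. Achievability

**Proposition 6.** Suppose the link is usable and $r<r'$. Then the best codes with $M_n=\lceil e^{nC+r\sqrt n}\rceil$ messages satisfy
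$$\liminf_n\Pr(\text{correct decoding})\ge\Psi(r').$$

*Proof.* Fix $0<\delta<\min\{1,(r'-r)/5\}$. Choose a large $k$ and a $k$-stage plan that wins at level $r'$ with probability at least $\Psi(r')-\delta$. We may assume that $P_j\in F$ always, since any other choice already loses. We build a protocol that simulates this plan.

**Signalling.** Let $\mathcal P_n\subset\mathcal P$ have size polynomial in $n$, be $1/n$-dense in $\mathcal P$, and contain a $1/n$-dense subset of $F$. An element of $\mathcal P_n$ is described by $O(\log n)$ bits.

The source can send these bits to the relay in $\lceil n^{1/4}\rceil$ signalling times. With $u,x,x'$ as in the definition of usability, the relay sends $u$ while the source repeats $x$ or $x'$ for each bit. By Hoeffding's inequality, frequency tests recover all the bits with probability tending to $1$.

The protocol always uses the *decoded* law, which is a function of the past $Z$'s. From now on we disregard signalling errors, whose total probability is $o(1)$.

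**The protocol.** Let $e\in\{0,1\}^2$ be the indicator vector of the inactive coordinate, or $0$ if both coordinates are active. Then $e\in K$. Stage $j$ has four parts.

1. The source computes $(P_j,d_j)$ from variables $\xi_1,\dots,\xi_{j-1}$ constructed below. It signals a law $P'_j\in F\cap\mathcal P_n$ within $1/n$ of $P_j$, and the relay decodes within this set.
2. A *main segment* of $m$ data times uses $P_j'$.
3. The source signals a law $Q_j\in\mathcal P_n$, chosen below.
4. A *burst* of $\lceil\tau\sqrt n\rceil$ data times uses $Q_j$.

Take $m$ as large as the blocklength allows, and treat the fewer than $k$ remaining times as signalling times. Then $m/n\to1/k$, and there are $n-O(n^{1/4})$ data times.

Define $G_j$ and $N_j$ as in Section 5, now summing over main segment $j$. Over the same segment, put
$$w_j=n^{-1/2}\sum\big(\bar f(A_t)-\mathbb E_{P'_j}\bar f\big).$$
The source knows $G_j$ and $w_j$ when the segment ends. By Lemma 1(b), $\lambda\cdot w_j=0$ for every $\lambda\in\Lambda$. Hence $d_j-w_j+e\in K$.

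**The Gaussian variables.** Given the past, $G_j$ is a normalized sum of bounded i.i.d. centered vectors. By the central limit theorem, which holds uniformly over the input law, it can be coupled with a standard Gaussian $\xi_j$ so that
$$G_j=k^{-1/2}\Sigma(P_j')^{1/2}\xi_j+o_P(1).$$
The source privately samples $\xi_j$ from this coupling, given $G_j$. Then $\xi_1,\dots,\xi_k$ are exactly independent standard Gaussian vectors.

For the analysis only, condition on everything except $Y^n$. The $N_j$ are then independent sums of independent bounded centered terms, with covariances $\Theta(P'_j)/k+o_P(1)$. Couple them conditionally with standard Gaussian vectors $\eta_j$, which are thus independent of each other and of the $\xi$'s. By continuity of the matrix square root,
$$d_j+G_j+N_j=V_j+o_P(1),\tag{10}$$
where $(P_j,d_j,V_j)_{j\le k}$ has exactly the law given by the plan.

**The bursts.** The law of $d_j$ does not depend on $n$ or $\tau$, and $w_j$ has uniformly bounded variance. So there is a compact $K'\subset K$, independent of $n$ and $\tau$, that contains all the vectors $d_j-w_j+e$ with probability at least $1-\delta$.

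Choose $\tau$ by Lemma 1(c), with tolerance $\delta/(2k)$. For large $n$, whenever $d_j-w_j+e\in K'$, the source can choose $Q_j\in\mathcal P_n$ with
$$\tau(I(Q_j)-C\mathbf 1)\ge d_j-w_j+e-(\delta/k)\mathbf 1.\tag{11}$$
Otherwise it chooses $Q_j$ arbitrarily.

**The cut.** At data times write
$$\ell_t=C\mathbf 1+\alpha_t+\sqrt n\,\beta_t,$$
where $\alpha_t=I(P_j')-C\mathbf 1$ in main segment $j$ and $\alpha_t=0$ in bursts. By superadditivity,
$$\operatorname{cut}(\ell_t)\ge nC-O(n^{1/4})+\operatorname{cut}(\alpha_t)+\sqrt n\operatorname{cut}(\beta_t).\tag{12}$$
Continuity of entropy gives $\|I(P'_j)-I(P_j)\|=O(\log n/n)$. So, when the plan is feasible,
$$\operatorname{cut}(\alpha_t)=m\big(\operatorname{cut}(I(P_j'))-kC\big)\ge-O(\log n).\tag{13}$$

Let $R$ be the largest norm of an initial partial sum of the $\beta_t$ within any one main segment. In each segment these terms are conditionally i.i.d. and centered. Lemma 1(a) and Doob's fourth-moment inequality give
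$$\Pr(R>\delta)\le\frac{c_1}{k\delta^4},$$
where $c_1$ depends only on the channel. We choose $k$ at the outset so that this is at most $\delta$.

Within burst $j$, the partial sums of $\beta_t$ stay within $O_P(n^{-1/4})$ of the linear path from $0$ to $\tau(I(Q_j)-C\mathbf 1)$.

Let $\tilde\beta_j$ be the sum of $\beta_t$ over stage $j$. Compare $(\beta_t)$ with the sequence that vanishes on main segments and spreads $\tilde\beta_j$ evenly over burst $j$. By (3),
$$\operatorname{cut}(\beta_t)\ge\operatorname{cut}(\tilde\beta_j)-3R-o_P(1).\tag{14}$$

In an active coordinate, Lemma 1(b) shows that the main segment contributes exactly $w_j+G_j+N_j$ to $\tilde\beta_j$. In an inactive coordinate, $w_j$, $G_j$ and $N_j$ vanish, and the main segment contributes at least $-R$. When $R\le\delta$, the term $e$ in (11) covers this loss. Hence, if $R\le\delta$ and (11) holds, (10) gives
$$\tilde\beta_j\ge V_j-(\delta/k)\mathbf 1-o_P(1).\tag{15}$$

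Combining (12)–(15), with probability at least $\Psi(r')-3\delta-o(1)$ we have
$$\operatorname{cut}(\ell_t)\ge nC+(r'-5\delta)\sqrt n.$$
Apply Lemma 4 with this threshold as $\gamma$. Its second term tends to zero because $r<r'-5\delta$. Since $\delta$ can be arbitrarily small, the proposition follows. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** By Lemma 2, $r_\varepsilon$ is finite.

Suppose $r>r_\varepsilon$, and choose $r_\varepsilon<r''<r'<r$. Both $\Psi(r'')$ and $\Psi(r')$ are at most $1-\varepsilon$, so Lemma 2 forces $\Psi(r')<1-\varepsilon$. By Proposition 5, $\log M^*(n,\varepsilon)<nC+r\sqrt n$ for all large $n$. This does not require a usable link.

Suppose $r<r_\varepsilon$ and the link is usable. Choose $r'>r$ with $\Psi(r')>1-\varepsilon$. Proposition 6 gives $\log M^*(n,\varepsilon)\ge nC+r\sqrt n$ for all large $n$.

For an arbitrary link, take the protocol that uses $P^*$ at every time. By (3) and Kolmogorov's inequality, $\operatorname{cut}(\ell_t)\ge nC-O_P(\sqrt n)$. Lemma 4 then gives $\log M^*(n,\varepsilon)\ge nC-O(\sqrt n)$. ∎

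**Proof of Theorem 2.** For (a) and (b), it suffices to show that
$$\Psi(r)\le\Psi^*(r)\le\Psi(r')\qquad\text{whenever }r'<r.$$

*First inequality.* Given a plan, put
$$\bar P=k^{-1}\sum_jP_j,\qquad\Gamma_k=k^{-1/2}\sum_j\lambda\cdot\Sigma(P_j)^{1/2}\xi_j.$$
Given the $\xi$'s, the total $\eta$-noise has law $\mathcal N(0,\Theta(\bar P))$. Winning implies $\bar P\in\mathcal P^*$ and $\sum V_j\ge r\mathbf 1$. Since $\lambda\cdot\sum d_j\le0$,
$$\Pr(\text{win})\le\mathbb E\big[1\{\bar P\in\mathcal P^*\}\,h_{\Theta(\bar P)}(r-\Gamma_k)\big].$$
In case (b), $\Gamma_k=0$, which gives the inequality.

In case (a), the conditional variances of the increments of $\Gamma_k$ sum to $\sigma^2=\lambda^{\mathsf T}\Sigma\lambda$ on the event $\{\bar P\in\mathcal P^*\}$. Stop the sum just before its accumulated conditional variance would exceed $\sigma^2$, or at stage $k$ if that never happens. Then add a fresh centered Gaussian variable with the missing variance. The exponential martingale shows that the result has characteristic function $e^{-\sigma^2x^2/2}$. It equals $\Gamma_k$ on $\{\bar P\in\mathcal P^*\}$, which gives the inequality.

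*Second inequality.* Fix $P\in\mathcal P^*$ and $\delta>0$, and write $h=h_{\Theta(P)}$. By rounding $x$ up to a multiple of $\delta$, choose a step function $v$ with
$$\lambda\cdot v(x)\ge x,\qquad\Pr(N\ge v(x))\ge h(x+\delta)-\delta.$$
Let $g=k^{-1/2}\sum_{j<k}\Sigma(P)^{1/2}\xi_j$ and $\omega=(\lambda_2,-\lambda_1)$. Use the plan with $P_j=P$ and
$$d_1=L\omega,\qquad d_k=-L\omega+r\mathbf 1-g-v(r-\lambda\cdot g),\qquad d_j=0\ \text{ otherwise}.$$
All these drifts lie in $K$, and the plan is feasible.

For large $L$, uniformly in $k$, all intermediate cuts exceed the cut at $0$ with probability at least $1-\delta$. Also, as $k\to\infty$,
$$\sum_jV_j=r\mathbf 1+N-v(r-\lambda\cdot g)+o_P(1),$$
where $N\sim\mathcal N(0,\Theta(P))$ is independent of $g$. Since $h$ is nonincreasing,
$$\Psi(r-\delta)\ge\mathbb E\,h(r+2\delta-\Gamma)-2\delta,\qquad\Gamma\sim\mathcal N(0,\lambda^{\mathsf T}\Sigma(P)\lambda).$$
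Replace $r$ by $r-2\delta$ and let $\delta\to0$. In case (b), also take the supremum over $P$.

If only coordinate $a$ is active, then $h_\Theta(x)=\Pr(N_a\ge x)$. By Lemma 1(b), $\Sigma_{aa}+\Theta_{aa}=\operatorname{Var}_{P^*}\iota_a$. This gives the Gaussian formula in (a).

For (c), $\Lambda$ is the whole simplex. Hence $K=\{d\le0\}$ and $F=\mathcal P^*$, and regularity makes both $\Sigma$ and $\Theta$ constant on $F$. By monotonicity of cut, the plan $P_j=P^*$, $d_j=0$ is optimal. Its $V_j$ have the law of the increments of $(B_1,B_2)$ on the grid of mesh $1/k$. Continuity of Brownian paths gives $\Psi=\Psi^*$. ∎

**Scope.** Outside the cases of Theorem 2, the coefficient is characterized by the control problem (2) and is not given in closed form. For an unusable link, we prove the upper bound with coefficient $r_\varepsilon$, but only $nC-O(\sqrt n)$ from below. We do not treat the noncausal model of [3], or the question in [1] of a destination without state information.
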